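\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}

\title[Spectrality of product-form Hadamard triples]{A short proof that product-form Hadamard triples generate spectral measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An and Lai showed that the self-similar measure of a product-form Hadamard triple is spectral. We give a short, self-contained proof which treats any number of stages at once and yields an explicit spectrum, made of finite expansions in base $-N$. One application of Parseval's identity defines a probability measure on infinite expansions, and the theorem amounts to saying that this measure is carried by the finite ones. L\'evy's zero-one law leaves only countably many other expansions to consider, and each of them has mass zero.
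\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be a Borel probability measure on $\R$. When $L^2(\mu)$ has an orthonormal basis of the form $\{e^{2\pi i\lambda x}:\lambda\in\Lambda\}$, one calls $\mu$ a {\it spectral measure} and $\Lambda$ a {\it spectrum}. The subject goes back to Fuglede \cite{F}, and the first singular examples without atoms are due to Jorgensen and Pedersen \cite{JP}. Their examples are among the {\it self-similar measures}
$$
\mu_{N,\D}=\delta_{\D/N}\ast\delta_{\D/N^2}\ast\cdots,
$$
where $N\ge2$ is an integer, $\D\subset\Z$ is finite, and $\delta_S$ is the uniform probability measure on a finite set $S$.

\begin{Def}
Let $\D,\LL\subset\Z$ be non-empty finite sets of the same size. Then $(N,\D,\LL)$ is a {\it Hadamard triple} if the matrix $(\#\D)^{-1/2}\big(e^{2\pi i d\ell/N}\big)_{d\in\D,\ell\in\LL}$ is unitary.
\end{Def}

{\L}aba and Wang \cite{LW} proved that $\mu_{N,\D}$ is spectral for every Hadamard triple. Dutkay, Haussermann and Lai \cite{DHL} did the same in higher dimensions.

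\subsection{Product-form digit sets and their spectrality}
The measure $\mu_{4,\{0,1,8,25\}}$ is spectral, although its digits are not even distinct modulo $4$. An and Lai \cite{AL} accounted for such examples by introducing product-form Hadamard triples and proving that they always generate spectral measures (Theorems \ref{main1} and \ref{main2} below). Among their applications is the spectrality of all self-similar tiles with $N=p^\alpha q$, where $p$ and $q$ are primes.

Their proof first passes to a power of $N$, in order to reach digit sets of the form $\bigcup_{a\in\A}(a+N\B_a)$. For these it establishes identities at each finite level, and takes the limit by means of a tail estimate, an averaged equi-positivity condition and the study of a weakly periodic zero set. The limit is delicate because the Fourier transforms of the measures $\delta_{\B_a}$ may have common zeros, which have to be factored out.

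Recently An, Fu and Jiang \cite{AFJ} characterized the self-replicating spectra of these measures. This gives a second proof of the one-stage theorem, with an explicit spectrum. They keep the reduction and the factorization of \cite{AL}, and then work with a Ruelle transfer operator and its cycle points. The factorization is also used by Yang and Wang \cite{YW} in their work on spectral eigenvalues.

\subsection{Overview of the paper}
The proof given here consists of a normalization and three short lemmas. It differs from the earlier proofs in two ways.
\begin{enumerate}
\item All the finite level identities, for any number of stages, are instances of one Parseval identity for conditional expectations. No reduction to one stage is needed.
\item The passage to the limit is a countability argument that needs no uniform lower bound. The common zeros therefore play no role, and there is no factorization, equi-positivity or transfer operator.
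\end{enumerate}
Only textbook facts are quoted. In particular, the theorem of {\L}aba and Wang is not used; it comes out as a special case.

Several ingredients have earlier sources. Probability measures on digit sequences, and martingale convergence for them, were used in wavelet theory by Conze and Raugi \cite{CR} and by Dobri\'c, Gundy and Hitczenko \cite{DGH,G}. The latter authors express orthonormality by saying that such a measure is carried by the integers. Dutkay and Jorgensen \cite{DJ1,DJ2} applied these path measures to ordinary Hadamard triples. Exploiting the finiteness of the zeros of an entire function on an interval is standard in this subject \cite{LW,AL}. Regrouping digits along diagonals occurs in \cite[Section 6]{AL}, and for the digit sets $\bigcup_a(a+N\B_a)$ our Lemma \ref{finite}(i) is a form of \cite[Lemma 4.2]{AL}. Spectra with signs inserted in the expansions appear, for example, in \cite{FHW}.

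Section 2 states the theorems and Section 3 normalizes them. The proof occupies Sections 4 and 5, and Section 6 gives two examples.

\section{Setup and Main Results}

We write $A\oplus B$ for $A+B$ when the sums $a+b$ are all distinct, and likewise for more summands. The definitions and theorems of this section are those of \cite[Section 2]{AL}.

\subsection{One-stage product-form Hadamard triples}

\begin{Def}\label{def1}
Let $r\ge1$ be an integer and let $\D=\bigcup_{a\in\A}(a+N^r\B_a)$. We call $(N,\D,\LL_1\oplus\LL_2)$ a {\it product-form Hadamard triple} if
$$
(N,\A,\LL_1),\qquad (N,\B_a,\LL_2),\qquad (N,\A\oplus\B_a,\LL_1\oplus\LL_2)
$$
are Hadamard triples for every $a\in\A$.
\end{Def}

\begin{theorem}[An--Lai]\label{main1}
The measure $\mu_{N,\D}$ is spectral for every product-form Hadamard triple $(N,\D,\LL_1\oplus\LL_2)$.
\end{theorem}

The wording of \cite{AL} also admits $r=0$. If the sets $\B_a$ coincide, this gives an ordinary Hadamard triple, which is the case $k=0$ below. If they do not, the statement can fail for $r=0$ (Example \ref{r0}). We therefore take $r\ge1$, as in \cite{AFJ}.

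\subsection{Higher stage product-form}

\begin{Def}\label{def2}
Let $k\ge0$ and let $0=r_0<r_1<\dots<r_k$ be integers. Starting from $\D^{(-1)}=\{0\}$, choose finite sets $\E_j(d)\subset\Z$ and put
\begin{equation}\label{tree}
\D^{(j)}=\bigcup_{d\in\D^{(j-1)}}\big(d+N^{r_j}\E_j(d)\big)\quad(0\le j\le k),\qquad \D=\D^{(k)}.
\end{equation}
We call $(N,\D,\LL_0\oplus\dots\oplus\LL_k)$ a {\it $k$-stage product-form Hadamard triple} if
$$
\Big(N,\ \bigoplus_{j\in J}\E_j(d_{j-1}),\ \bigoplus_{j\in J}\LL_j\Big)
$$
is a Hadamard triple for all choices of $d_{j-1}\in\D^{(j-1)}$, whenever $J$ is one of $\{m\}$, $\{0,\dots,m\}$ and $\{m,\dots,k\}$ with $0\le m\le k$.
\end{Def}

\begin{theorem}[An--Lai]\label{main2}
The measure $\mu_{N,\D}$ is spectral for every $k$-stage product-form Hadamard triple $(N,\D,\LL_0\oplus\dots\oplus\LL_k)$.
\end{theorem}

Theorem \ref{main1} is the case $k=1$, and the theorem of {\L}aba and Wang is the case $k=0$.

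\section{Preliminaries}

Write $\mu=\mu_{N,\D}$, $e(x)=e^{2\pi ix}$ and $\widehat\mu(\xi)=\int e(-\xi x)\,d\mu(x)$. For $n\ge 0$ the convolution formula gives
\begin{equation}\label{product}
\widehat\mu(\xi)=\widehat\mu_n(\xi)\,\widehat\mu(\xi/N^n),\qquad\text{where}\quad
\widehat\mu_n(\xi)=\prod_{j=1}^nM_\D(\xi/N^j)
\end{equation}
and $M_\D(\xi)=\frac1{\#\D}\sum_{d\in\D}e(-d\xi)$. The functions $|\widehat\mu|$ and $|M_\D|$ are even, and $\widehat\mu_n\to\widehat\mu$ pointwise. Since $\mu$ has compact support, $\widehat\mu$ is entire.

In a Hadamard triple, each of the two sets consists of integers that are distinct modulo $N$. The triple remains Hadamard if either set is translated, or if its elements are changed modulo $N$.

\subsection{Preliminary reduction}\label{reduction}
Let $\D$ be as in Definition \ref{def2}.

\medskip

\noindent(1) Insert a stage with the sets $\{0\}$ at each unused power of $N$, increasing $k$ accordingly, so that $r_j=j$. We keep only the conditions with $J=\{m,\dots,k\}$. They provide sets $\Gamma_{-k},\dots,\Gamma_0\subset\Z$ such that
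\begin{equation}\label{H}\tag{H}
\big(N,\ \E_m(d_{m-1})\oplus\dots\oplus\E_k(d_{k-1}),\ \Gamma_{-m}\big)\ \text{ is a Hadamard triple}
\end{equation}
for all $0\le m\le k$ and all $d_{j-1}\in\D^{(j-1)}$. We put $\Gamma_n=\Gamma_0$ for $n>0$.

By \eqref{H}, the elements of $\E_j(d)$ are distinct modulo $N$, and their number depends only on $j$. In particular, each element of $\D^{(j)}$ arises in \eqref{tree} from exactly one string of digits, as $\epsilon_0+N\epsilon_1+\dots+N^j\epsilon_j$.

\medskip

\noindent(2) We may assume that every $\E_j(d)$ contains $0$. Indeed, for $j=k,\dots,1$ in turn and each $d\in\D^{(j-1)}$, pick $b\in\E_j(d)$, subtract $b$ from the set $\E_j(d)$, and add $Nb$ to the last digit of $d$. This preserves $\D$ and \eqref{H}. Finally translate $\E_0(0)$, which only translates $\mu$.

\medskip

\noindent(3) If $\D=\{0\}$ there is nothing to prove. Otherwise let $q$ be the greatest common divisor of all the elements of all the $\E_j(d)$. Dividing these sets by $q$ and multiplying each $\Gamma_n$ by $q$ preserves \eqref{H} and only dilates $\mu$, so we may take $q=1$. By (2), each $\D^{(j)}$ is contained in $\D$, so $N^j\E_j(d)\subset\D-\D$. Hence $\gcd(\D)$ divides $N^k$.

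\medskip

After translating each $\Gamma_n$ and reducing it modulo $N$, we therefore have
\begin{equation}\label{normal}
0\in\D,\qquad \gcd(\D)\mid N^k,\qquad 0\in\Gamma_n\subset\{0,1,\dots,N-1\}.
\end{equation}

\subsection{Strategy of the proof}
We shall prove the following explicit statement.

\begin{theorem}\label{explicit}
Let $\D$ be given by \eqref{tree} with $r_j=j$, and assume \eqref{H} and \eqref{normal}. Put
$$
\Lambda=\Big\{\sum_{n=-k}^{p}(-N)^n\omega_n:\ p\ge0,\ \omega_n\in\Gamma_n\Big\}.
$$
Then $\sum_{\lambda\in\Lambda}|\widehat\mu(\xi+\lambda)|^2=1$ for every $\xi\in\R$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2} assuming Theorem \ref{explicit}]
Translations and dilations preserve spectrality, so we may make the reductions above. The rest is the criterion of \cite{JP}. Taking $\xi\in-\Lambda$ shows that the functions $e(\lambda x)$, $\lambda\in\Lambda$, are orthonormal in $L^2(\mu)$. For general $\xi$, the identity is the case of equality in Bessel's inequality for $e(-\xi x)$. So their closed span contains every exponential, and it is $L^2(\mu)$ by the Stone--Weierstrass theorem.
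\end{proof}

To prove Theorem \ref{explicit}, we realize the numbers $|\widehat\mu(\xi+\lambda)|^2$ as point masses of a probability measure, and then show that this measure has no other mass.

\section{Finite level iteration}

Choose a random string $(\epsilon_0,\dots,\epsilon_k)$ from left to right, taking $\epsilon_j$ uniformly in $\E_j(\epsilon_0+\dots+N^{j-1}\epsilon_{j-1})$. By Subsection \ref{reduction}(1), the sum $\sum_jN^j\epsilon_j$ is uniform on $\D$. Let the rows $(\epsilon_{i,0},\dots,\epsilon_{i,k})$, $i\ge0$, of an array be independent copies of this string. Then $\mu$ is the law of
\begin{equation}\label{X}
X=\sum_{i\ge0}N^{-i-1}\sum_{j=0}^kN^j\epsilon_{i,j}=\sum_{n\ge-k}N^{-n-1}Y_n,
\qquad\text{where}\quad Y_n=\sum_{i-j=n}\epsilon_{i,j}.
\end{equation}
For $n\ge-k$, let $\F_n$ be the $\sigma$-algebra generated by the entries with $i-j\ge n$. These entries form an initial segment of each row, and conditioning on $\F_n$ means averaging over the finitely many ways to complete the array. Define
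$$
W_n(\xi)=\EE\,\big|\EE[e(-\xi X)\mid\F_n]\big|^2 .
$$
As $X$ is $\F_{-k}$-measurable, $W_{-k}\equiv1$.

\begin{Lem}\label{finite}
For every $\xi\in\R$,
\begin{enumerate}
\item[(i)] $W_n(\xi)=\sum_{\ell\in\Gamma_n}W_{n+1}(\xi+(-N)^n\ell)$ for $n\ge-k$;
\item[(ii)] $|\widehat\mu(\xi)|^2\le W_n(\xi)\le|\widehat\mu_n(\xi)|^2$ for $n\ge0$.
\end{enumerate}
\end{Lem}

\begin{proof}
(i) Fix the entries with $i-j\ge n+1$, and let $m=\max(0,-n)$. The summands of $Y_n$ are $\epsilon_{n+j,j}$ for $m\le j\le k$. They lie in different rows, and each is the first entry of its row that has not been fixed. So they are independent, and uniform on certain sets $\E_j(d_{j-1})$. By \eqref{H}, the sum $S$ of these sets is direct and $(N,S,\Gamma_n)$ is a Hadamard triple. Thus $Y_n$ is uniform on $S$ and determines its summands. In particular, $f=\EE[e(-\xi X)\mid\F_n]$ is now a function of $Y_n$.

By \eqref{X}, $N^nX\equiv Y_n/N+Y_{n+1}/N^2+\cdots\pmod 1$. Hence $e(-(-N)^n\ell X)$ is $\F_n$-measurable, and it equals $e(\pm\ell Y_n/N)$ times a fixed factor of modulus one, the sign being $(-1)^{n+1}$. Conditioning first on $\F_n$ and then on $\F_{n+1}$, we get
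\begin{align*}
\sum_{\ell\in\Gamma_n}\big|\EE[e(-(\xi+(-N)^n\ell)X)\mid\F_{n+1}]\big|^2
&=\sum_{\ell\in\Gamma_n}\Big|\frac1{\#S}\sum_{y\in S}f(y)\,e(\pm\ell y/N)\Big|^2\\
&=\frac1{\#S}\sum_{y\in S}|f(y)|^2=\EE\big[|f|^2\mid\F_{n+1}\big],
\end{align*}
because the matrix of $(N,S,\Gamma_n)$ and its conjugate are unitary. Taking expectations gives (i).

(ii) The first inequality is Jensen's. The rows $i<n$ are independent of the other rows, and $\F_n$ involves only the latter. Therefore $\EE[e(-\xi X)\mid\F_n]$ is $\widehat\mu_n(\xi)$ times a factor of modulus at most one.
\end{proof}

The product-form structure will not be used again.

\section{Proof of Theorem \ref{explicit}}

\subsection{A measure on expansions}
Fix $\xi\in\R$ and let $\Omega=\prod_{n\ge-k}\Gamma_n$. For $\omega\in\Omega$, let $C_n(\omega)$ be the cylinder of sequences that agree with $\omega$ at all indices less than $n$, and write
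$$
\lambda_n=\sum_{j=-k}^{n-1}(-N)^j\omega_j,\qquad x_n=\frac{\xi+\lambda_n}{(-N)^n}.
$$
By Lemma \ref{finite}(i) and Kolmogorov's extension theorem, there is a Borel probability measure $\nu$ on $\Omega$ with
$$
\nu(C_n(\omega))=W_n(\xi+\lambda_n).
$$

Let $\Omega_0$ be the set of sequences that are eventually zero. Expansions in base $-N$ with digits in $\{0,\dots,N-1\}$ are unique, so $\omega\mapsto\lambda=\sum_j(-N)^j\omega_j$ is a bijection from $\Omega_0$ to $\Lambda$. By Lemma \ref{finite}(ii), such an $\omega$ has mass $\lim_nW_n(\xi+\lambda)=|\widehat\mu(\xi+\lambda)|^2$. Thus
\begin{equation}\label{mass}
\nu(\Omega_0)=\sum_{\lambda\in\Lambda}|\widehat\mu(\xi+\lambda)|^2.
\end{equation}
Let $\Omega_1=\{\omega\in\Omega:\ \widehat\mu(x_n)\to0\}$.

\begin{Lem}\label{levy}
$\nu(\Omega_0\cup\Omega_1)=1$.
\end{Lem}

\begin{proof}
The cylinder $C_n(\omega)$ contains the point of $\Omega_0$ that corresponds to $\lambda_n$. So for $n\ge0$, by \eqref{product} and Lemma \ref{finite}(ii),
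$$
\nu(\Omega_0\cap C_n(\omega))\ \ge\ |\widehat\mu_n(\xi+\lambda_n)|^2\,|\widehat\mu(x_n)|^2\ \ge\ \nu(C_n(\omega))\,|\widehat\mu(x_n)|^2.
$$
L\'evy's zero-one law \cite[Theorem 14.2]{W} states that, for any Borel set $A\subset\Omega$, the ratio $\nu(A\cap C_n(\omega))/\nu(C_n(\omega))$ tends to $\mathbf 1_A(\omega)$ for $\nu$-almost every $\omega$. Taking $A=\Omega_0$, we find that $\widehat\mu(x_n)\to0$ for almost every $\omega\notin\Omega_0$.
\end{proof}

\subsection{The exceptional expansions}

\begin{Lem}\label{null}
The set $\Omega_1$ is countable, and each of its points has mass zero.
\end{Lem}

\begin{proof}
Let $Z$ be the set of zeros of $\widehat\mu$ in $(-1,1)$. As $\widehat\mu$ is entire and $\widehat\mu(0)=1$, this set is finite and contains no integer. From the definition of $x_n$, and because the signs in $\lambda_n$ alternate,
$$
x_n+\omega_n=-Nx_{n+1},\qquad
\limsup_{n\to\infty}|x_n|\le\frac{N-1}{N}+\frac{N-1}{N^3}+\dots=\frac N{N+1}.
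$$
Let $\omega\in\Omega_1$. Every limit point of $(x_n)$ lies in $Z$, so there are $z_n\in Z$ with $x_n-z_n\to0$. The numbers $z_n+\omega_n+Nz_{n+1}$ tend to zero and take finitely many values. Hence they vanish from some index $p$ on, and telescoping gives
\begin{equation}\label{shadow}
(-N)^nz_n-(-N)^mz_m=\sum_{j=m}^{n-1}(-N)^j\omega_j\qquad(p\le m\le n).
\end{equation}

By \eqref{shadow} and the uniqueness of expansions, the pair $(z_p,z_n)$ determines $\omega_p,\dots,\omega_{n-1}$. For a given $p$ there are thus at most $(\#Z)^2$ such blocks of each length, and so at most $(\#Z)^2$ tails $(\omega_j)_{j\ge p}$. This shows that $\Omega_1$ is countable.

For $n\ge p+k$, \eqref{shadow} also gives $(-N)^kz_n\equiv z_{n-k}\not\equiv0\pmod1$. By \eqref{normal}, $|M_\D(z)|=1$ forces $dz\in\Z$ for all $d\in\D$, and hence $N^kz\in\Z$. So $|M_\D(z_n)|<1$ for these $n$. Since $Z$ is finite, it follows that $\limsup_n|M_\D(x_n)|<1$. Finally, $(\xi+\lambda_n)/N^j\equiv\pm x_j\pmod1$ for $1\le j\le n$, and Lemma \ref{finite}(ii) yields
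\[
\nu(\{\omega\})\le|\widehat\mu_n(\xi+\lambda_n)|^2=\prod_{j=1}^n|M_\D(x_j)|^2\longrightarrow0.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Lemma \ref{null} gives $\nu(\Omega_1)=0$, so $\nu(\Omega_0)=1$ by Lemma \ref{levy}. In view of \eqref{mass}, this is the assertion.
\end{proof}

\begin{remark}
Since $\nu$ is carried by $\Omega_0$, computing the mass of the cylinder $\{\omega_{-k}=\dots=\omega_{-1}=0\}$ gives
$$
\sum_{\lambda\in\Lambda\cap\Z}|\widehat\mu(\xi+\lambda)|^2=W_0(\xi).
$$
For $\D=\bigcup_{a\in\A}(a+N\B_a)$, the only entry missing from $\F_0$ is $\epsilon_{0,1}$, so $W_0=\frac1{\#\A}\sum_{a\in\A}|M_{\B_a}|^2$. We thus also recover the finer identity of \cite[Theorem 3.3]{AL}.
\end{remark}

\section{Some examples}

\begin{example}
Let $N=4$ and $\D=\{0,1,8,25\}$, so that $\A=\{0,1\}$, $\B_0=\{0,2\}$ and $\B_1=\{0,6\}$. Theorem \ref{explicit} applies with $\Gamma_{-1}=\{0,1\}$ and $\Gamma_0=\{0,1,2,3\}$. Every integer has a finite expansion in base $-4$, so the spectrum is $\Z+\{0,-\frac14\}$. Here $W_0(\xi)=\frac12(\cos^22\pi\xi+\cos^26\pi\xi)$ vanishes at $\xi=\frac14$. Zeros of this kind are the ones that are factored out in \cite{AL,AFJ}.
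\end{example}

\begin{example}\label{r0}
Definition \ref{def1} cannot be extended to $r=0$ without a further assumption. Take $N=3$, $\A=\LL_1=\{0,1,2\}$, $\B_0=\B_1=\LL_2=\{0\}$ and $\B_2=\{1\}$. All the Hadamard conditions hold, and $r=0$ gives $\D=\{0,1,3\}$. If $1+z+z^3=0$ with $|z|=1$, then $z$ and $z^3$ would both be primitive cube roots of unity, which is impossible. So $M_\D$, and with it $\widehat\mu$, has no real zero. No two exponentials are orthogonal in $L^2(\mu)$, and $\mu$ is not spectral.
\end{example}

\section{Conclusion}

We have proved the theorem of An and Lai for any number of stages, with the explicit spectrum of Theorem \ref{explicit}. The digit structure enters the argument only through Lemma \ref{finite}, and of the hypotheses in Definition \ref{def2} only \eqref{H} is used. In the one-stage case it is thus enough that $(N,\B_a,\Gamma_{-1})$ and $(N,\A\oplus\B_a,\Gamma_0)$ be Hadamard triples for all $a\in\A$, with two sets $\Gamma_{-1}$ and $\Gamma_0$ that do not depend on $a$. No relation between these two sets is required, and no Hadamard condition on $\A$ itself.

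\begin{thebibliography}{99}

\bibitem{AFJ} L.-X. An, Y.-S. Fu and M.-X. Jiang, {\it Characterization on spectra of self-similar measures and the dual spectral set conjecture}, arXiv:2609.05830 (2026).

\bibitem{AL} L.-X. An and C.-K. Lai, {\it Product-form Hadamard triples and its spectral self-similar measures}, Adv. Math. 431 (2023), 109257. Statements are cited as in arXiv:2209.05616.

\bibitem{CR} J.-P. Conze and A. Raugi, {\it Fonctions harmoniques pour un op\'erateur de transition et applications}, Bull. Soc. Math. France 118 (1990), 273--310.

\bibitem{DGH} V. Dobri\'c, R. Gundy and P. Hitczenko, {\it Characterizations of orthonormal scale functions: a probabilistic approach}, J. Geom. Anal. 10 (2000), 417--434.

\bibitem{DHL} D. Dutkay, J. Haussermann and C.-K. Lai, {\it Hadamard triples generate self-affine spectral measures}, Trans. Amer. Math. Soc. 371 (2019), 1439--1481.

\bibitem{DJ1} D. Dutkay and P. Jorgensen, {\it Iterated function systems, Ruelle operators, and invariant projective measures}, Math. Comp. 75 (2006), 1931--1970.

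\bibitem{DJ2} D. Dutkay and P. Jorgensen, {\it Fourier frequencies in affine iterated function systems}, J. Funct. Anal. 247 (2007), 110--137.

\bibitem{FHW} Y.-S. Fu, X.-G. He and Z.-X. Wen, {\it Spectra of Bernoulli convolutions and random convolutions}, J. Math. Pures Appl. 116 (2018), 105--131.

\bibitem{F} B. Fuglede, {\it Commuting self-adjoint partial differential operators and a group theoretic problem}, J. Funct. Anal. 16 (1974), 101--121.

\bibitem{G} R. Gundy, {\it Low-pass filters, martingales, and multiresolution analyses}, Appl. Comput. Harmon. Anal. 9 (2000), 204--219.

\bibitem{JP} P. Jorgensen and S. Pedersen, {\it Dense analytic subspaces in fractal $L^2$-spaces}, J. Anal. Math. 75 (1998), 185--228.

\bibitem{LW} I. {\L}aba and Y. Wang, {\it On spectral Cantor measures}, J. Funct. Anal. 193 (2002), 409--420.

\bibitem{W} D. Williams, {\it Probability with Martingales}, Cambridge University Press, 1991.

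\bibitem{YW} X. Yang and W.-J. Wang, {\it Spectral eigenvalue set of self-similar measures associated with product-form Hadamard triples}, arXiv:2607.15743 (2026).

\end{thebibliography}

\end{document}
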